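\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{{\sf T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oS}{\overline{\mathcal{S}}}
\newcommand{\bc}{{\bar c}}
\newcommand{\bl}{{\bar l}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\vspace{1mm}\noindent #1.\ }
\newcommand{\head}[1]{\par\vspace{2mm}\noindent{\bf #1.}\ }
\newcommand{\fin}{\hfill$\Box$\par\vspace{2mm}}

\newtheorem{theor}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{propo}{Proposition}

\begin{document}

\begin{center}
{\Large\bf Unique steady states and forbidden configurations \vspace{2mm}\\
in nonlinear RLC circuits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A driven circuit has a unique steady state if any two of its solutions approach each other. We determine the circuit topologies which guarantee this property for all strongly monotone resistors, capacitors and inductors and for all excitations. They are those without VL-loops, IC-cutsets and five explicit configurations, none of which has more than six branches. The proof rests on a structure theorem for regular matroids with two types of elements. When the configurations are absent, this theorem provides a polyhedral norm which yields exponential convergence and fading memory. When one of them occurs in a part of the circuit which is not lossless, suitable time-invariant monotone devices and a single periodic source produce a Poincar\'e map as close as desired to any prescribed interval map fixing the origin, hence stable subharmonics of any order and horseshoes. Ladder and twin-T filters illustrate the criterion.
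\end{abstract}

\section{Introduction}
\label{sec-intr}

Apart from degenerate cases, a linear circuit with positive parameters forgets its initial state and responds to a periodic excitation with a single periodic regime. Nonlinear circuits need not do so, even if all their characteristics are increasing: a resonant circuit with one nonlinear reactive device may display several periodic responses, subharmonics and chaos \cite{hayashi,linsay}. The problem of deciding which nonlinear circuits have a {\em unique steady state} goes back to Duffin's paper of 1946 \cite{duffin}.

Several sufficient conditions are known. Duffin's theorem covers monotone resistors combined with linear capacitors and inductors. Chua and Green \cite{chuagreen} developed this result in graph-theoretic terms, and also treated RC and RL circuits with linear resistors, as well as small excitations. Other criteria exploit special structures, such as grounded capacitors or RC ladders \cite{haslerbook,hasler,sandberg}. The recent approach via monotone operators again requires time-invariant reactive devices to be linear \cite{chaffey}; see also \cite{schaft} for convergence to equilibria, and \cite{bainier,boyd} for the closely related notion of fading memory. For the uniqueness of DC operating points much more is available, since Nielsen and Willson \cite{nielsen} and Nishi and Chua \cite{nishi} characterized by forbidden configurations the topologies for which uniqueness holds regardless of the device parameters. To the best of our knowledge, no necessary and sufficient condition of this kind was known for the dynamic problem.

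We provide such a condition for arbitrary circuits composed of uncoupled resistors, capacitors and inductors, all of them allowed to be nonlinear, and independent sources. No restriction is imposed on capacitor loops or inductor cutsets. The result is Theorem \ref{th-main} in Section \ref{sec-model}. Besides the expected obstruction, namely a loop through a capacitor and an inductor, there turn out to be exactly two minimal RC obstructions and their RL duals.

The proof comprises three tasks. The first one is combinatorial. The dynamics of an RC circuit is generated by projections attached to pairs formed by a loop and a cutset, and we need to understand how these pairs interact in the absence of the forbidden configurations. This is done in Section \ref{sec-graph} (Theorem \ref{th-graph}) by means of Schur reductions of totally unimodular matrices.

The second task, carried out in Section \ref{sec-conv} (Theorem \ref{th-conv}), is to derive exponential convergence. Here we borrow from reaction network theory the idea of passing from unknown monotone nonlinearities to finitely many projections and a common polyhedral norm, due to Blanchini and Giordano \cite{blanchini}. Norms of the two types we arrive at are familiar in that field; cf.\ \cite{alradhawi,duvall}.

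The third task is the converse. It is not hard to destabilize a forbidden configuration by varying its parameters in time, but we have at our disposal only time-invariant devices and a source whose location is prescribed. Section \ref{sec-chaos} (Theorem \ref{th-chaos}) shows that these suffice, as a consequence of the irreducibility of the spanning tree expansion of the circuit determinant. Examples are discussed in Section \ref{sec-ex}, and Section \ref{sec-con} indicates what remains open.

\section{The unique steady state problem}
\label{sec-model}

\subsection{Statement of the criterion}

Every branch $e$ which is not a source has a controlling variable $y_e$ (a current, a charge or a flux) and a characteristic $f_e$. These define the branch current and voltage by
\[
\begin{array}{lll}
i_e=y_e, & v_e=f_e(y_e) & \text{for a resistor,}\\
i_e=y_e', & v_e=f_e(y_e) & \text{for a capacitor,}\\
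v_e=y_e', & i_e=f_e(y_e) & \text{for an inductor.}
\end{array}
\]
The devices are {\em admissible} if $f_e\in C^\infty(\R,\R)$, $f_e(0)=0$ and $0<\inf f_e'\leq\sup f_e'<\infty$. The voltage and current sources are smooth functions of time, collected in $u(t)$. The circuit has a {\em unique steady state} if $y(t)-\tilde y(t)\to 0$ as $t\to\infty$ for any two solutions with the same $u$.

A VL-loop is a loop formed by voltage sources and/or inductors, an IC-cutset is a cutset formed by current sources and/or capacitors, and so on. Throughout the paper the circuit has at least one source, has neither V-loops nor I-cutsets, and is {\em nonseparable}, that is, any two branches lie on a common loop. A separable circuit just splits into independent ones, defined by its {\em blocks} (maximal nonseparable subgraphs).

The {\em reduced graph} results from short-circuiting the voltage sources and open-circuiting the current sources. It {\em contains} a given configuration if short-circuiting some further branches and open-circuiting others yields that configuration, up to a bijection of branches which preserves device types and loops. In particular, the order of a series connection is immaterial. We need the following five configurations, where $ij$ denotes a branch joining the nodes $i$ and $j$.

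\begin{center}
\begin{tabular}{c|ccc}
 & resistors & capacitors & inductors\\ \hline
LC & & 01 & 01\\
RC$_0$ & 01, 02, 03 & 01, 12, 23 & \\
RC$_1$ & 02, 03, 13 & 01, 12, 23 & \\
RL$_0$ & 01, 12, 23 & & 01, 02, 03\\
RL$_1$ & 01, 12, 23 & & 02, 03, 13
\end{tabular}
\end{center}

\noindent RC$_0$ and RL$_0$ are high-pass ladders with three sections. RC$_1$ is the graph of Bennet's doubler \cite{queiroz}, with resistors in place of the diodes.

\begin{theor}[Unique steady state]\label{th-main}
The following statements are equivalent.
\begin{enumerate}
\item The circuit has a unique steady state for all admissible devices and all source waveforms.
\item The circuit has a unique steady state for all admissible devices, whenever one source is periodic and the others vanish.
\item There are neither VL-loops nor IC-cutsets, and the reduced graph contains none of {\rm LC, RC$_0$, RC$_1$, RL$_0$, RL$_1$}.
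\end{enumerate}
\end{theor}

\noindent The proof is completed at the end of Section \ref{sec-chaos}.

\subsection{State equations}

We use Bryant's formulation \cite{bryant}. A {\em normal tree} of the reduced graph is a spanning tree obtained by taking as many capacitors as possible, then as many resistors as possible, and finally inductors. Branches outside the tree are {\em links}. The subscripts $c$, $r$, $\bl$ refer to tree capacitors, resistors and inductors, and $\bc$, $g$, $l$ to link capacitors, resistors and inductors. After eliminating the currents in voltage sources and the voltages in current sources, Kirchhoff's laws read
\begin{equation}\label{kirch}
i_{\rm tree}+Fi_{\rm link}=s_{\rm tree},\qquad
v_{\rm link}-F^\tr v_{\rm tree}=s_{\rm link},
\end{equation}
where $s$ is a linear function of $u$ and the {\em fundamental matrix}
\[
F=\begin{pmatrix}F_{c\bc}&F_{cg}&F_{cl}\\0&F_{rg}&F_{rl}\\0&0&F_{\bl l}\end{pmatrix}
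\]
is totally unimodular (all minors are $0$ or $\pm1$). These equations split according to the blocks of the reduced graph. A source {\em drives} a block if it appears in the equations of that block, a property which does not depend on the tree. Since the circuit is nonseparable, every block is driven by some source.

Inserting the device laws in (\ref{kirch}) we get the semiexplicit system
\begin{subequations}\label{dae}
\begin{align}
x_c'&=s_c-F_{cg}y_g-F_{cl}f_l, & x_l'&=s_l+F_{cl}^\tr f_c+F_{rl}^\tr f_r,\label{dae0}\\
y_c+F_{c\bc}y_\bc&=x_c, & f_\bc-F_{c\bc}^\tr f_c&=s_\bc,\label{dae1}\\
y_l-F_{\bl l}^\tr y_\bl&=x_l, & f_\bl+F_{\bl l}f_l&=s_\bl,\label{dae2}\\
y_r+F_{rg}y_g&=s_r-F_{rl}f_l, & f_g-F_{rg}^\tr f_r&=s_g+F_{cg}^\tr f_c,\label{dae3}
\end{align}
\end{subequations}
where $f_c$ stands for $f_c(y_c)$, etc. Each of the last three rows has the form $y_1+Hy_2=p_1$, $f_2(y_2)-H^\tr f_1(y_1)=p_2$. After eliminating $y_1$, the left-hand side of the second equation is the gradient of a strongly convex function of $y_2$. Hence these rows successively determine $y$ as a smooth function of $u$ and of the state $x=(x_c,x_l)\in\R^n$, with a Lipschitz constant depending only on the graph and on the bounds for the $f_e'$. Thus (\ref{dae0}) is a smooth, globally Lipschitz ODE, and $y-\tilde y\to0$ if and only if $x-\tilde x\to0$.

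For linear devices $f_e(y_e)=k_ey_e$, with $k_e>0$, we write the result as
\begin{equation}\label{lin}
x'=A(k)x+\beta(k)u,\qquad y_e=\gamma_e(k)x+d_e(k)u.
\end{equation}
All coefficients are rational in $k$. The difference of two solutions of a nonlinear circuit satisfies (\ref{lin}) with input $u-\tilde u$ and with the secant slopes
\begin{equation}\label{secant}
k_e(t)=\int_0^1f_e'\big(\theta y_e(t)+(1-\theta)\tilde y_e(t)\big)\,d\theta .
\end{equation}
Let $K_c$, $K_r$, \ldots\ be the diagonal matrices of slopes. In a block without inductors,
\begin{equation}\label{ARC}
A(k)=-F_{cg}\big(K_g+F_{rg}^\tr K_rF_{rg}\big)^{-1}F_{cg}^\tr
\big(K_c^{-1}+F_{c\bc}K_\bc^{-1}F_{c\bc}^\tr\big)^{-1},
\end{equation}
and in a block without capacitors,
\begin{equation}\label{ARL}
A(k)=-F_{rl}^\tr\big(K_r^{-1}+F_{rg}K_g^{-1}F_{rg}^\tr\big)^{-1}F_{rl}
\big(K_l^{-1}+F_{\bl l}^\tr K_\bl^{-1}F_{\bl l}\big)^{-1}.
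\end{equation}
Note that (\ref{ARL}) is (\ref{ARC}) for the matrix $-F^\tr$, with inductors in the role of capacitors and resistances replaced by their reciprocals. In order to cover both cases at once we shall work with regular matroids.

\section{Loops and cutsets in RC structures}
\label{sec-graph}

Let $M$ be a regular matroid whose elements are split into a set $C$ of capacitors and a set $R$ of resistors. We keep the terminology of graphs (see the Appendix). A normal tree is the union of a tree of the restriction $M|C$ and a tree of the contraction $M/C$. In RC$_\nu$ the capacitors form a tree whose fundamental matrix is, up to signs and permutations,
\[
N_\nu=\begin{pmatrix}1&1&1\\1&1&0\\1&0&\nu\end{pmatrix},\qquad \nu=0,1.
\]

Let $\cZ$ and $\cD=\cZ^\perp$ be the cycle and cut spaces of $M$, and indicate by a subscript the vectors supported in $C$ or in $R$. The spaces
\[
X=\cZ/(\cZ_C\oplus\cZ_R),\qquad X^*=\cD/(\cD_C\oplus\cD_R)
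\]
are dual to each other under the pairing
\[
\pr{d}{z}=\sum_{e\in C}d_ez_e=-\sum_{e\in R}d_ez_e .
\]
Indeed, $\pr{d}{z}$ vanishes for all $d$ exactly when the $C$-part of $z$ is a cycle, and similarly with the roles exchanged.

The cycle space of $M/C$ is $\cZ/\cZ_C$, and we denote by $\pi$ its projection onto $X$. The nonzero images of the signed loops of $M/C$ will be called {\em loop vectors}. Likewise, the cut space $\cD/\cD_R$ of $M|C$ projects onto $X^*$, and the nonzero images of its signed cutsets are the {\em cutset vectors}. Both families are considered up to sign. They are the vertices of a bipartite graph $\Gamma$, in which a loop vector $a$ and a cutset vector $w$ are adjacent if $\pr{w}{a}\neq0$.

\begin{theor}[RC structures]\label{th-graph}
Assume that $M$ contains neither {\rm RC$_0$} nor {\rm RC$_1$}. Then in each connected component of $\Gamma$ either all loop vectors or all cutset vectors have degree at most two.
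\end{theor}

Two observations will be used repeatedly. First, passing to the dual matroid and exchanging $C$ and $R$ exchanges loop and cutset vectors. It preserves the hypothesis, because $N_0$ and $N_1$ are symmetric. We refer to this as {\em duality}. Second, given a normal tree, the fundamental cutsets of $M|C$ and the fundamental loops of $M/C$ have images which span $X^*$ and $X$, and the matrix of their pairings is $-F_{cg}$.

We begin with three lemmas on these matrices. We say that a totally unimodular matrix {\em reduces} to another one if the latter is obtained by permuting, deleting and changing the sign of lines (rows or columns), and by taking Schur complements of nonzero entries. All these operations preserve total unimodularity. A row and a column {\em meet} if their common entry is nonzero, and this relation defines the bipartite graph of the matrix. A line is {\em branching} if it meets three pairwise non-proportional lines.

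\begin{lema}\label{lema-pattern}
In a totally unimodular matrix, consider three pairwise non-proportional rows which meet a common column. If some column meets exactly two of them, then the matrix reduces to $N_0$ or $N_1$. The same holds with rows and columns exchanged.
\end{lema}

\head{Proof} Restrict the matrix to the three rows and change signs so that the common column is $(1,1,1)^\tr$. By total unimodularity, every column is then a 0-1 vector up to sign. We may assume that one of them is $(1,1,0)^\tr$. Some column distinguishes the first two rows and, after exchanging these if necessary, it equals $(1,0,\nu)^\tr$. \fin

\begin{lema}\label{lema-tu}
If a branching column and a branching row of a totally unimodular matrix are joined by a path, then the matrix reduces to $N_0$ or $N_1$.
\end{lema}

\head{Proof} We use induction on the size. Deleting one of two proportional nonzero lines preserves the hypothesis, so we assume that there are no such pairs. Branching then means having degree at least three. Let $j_0,i_1,j_1,\ldots,i_m$ be a shortest path from a branching column to a branching row. It has no chords, and its inner vertices have degree two.

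Suppose that $m\geq2$. The Schur complement of the entry $(i_1,j_1)$ deletes these two lines, makes the entry $(i_2,j_0)$ nonzero, and changes nothing else. Apart from $i_1$, the column $j_0$ met at least two rows. They vanish at $j_1$, so they remain non-proportional. If one of them were proportional to the new row $i_2$, it could replace $i_1,j_1,i_2$ in the path, against minimality. Hence $j_0$ is still branching. So is $i_m$: for $m=2$ this follows by symmetry, and for $m>2$ the columns meeting $i_m$ only lose a zero entry. The induction hypothesis applies.

If $m=1$, change signs so that the branching row and column are the first ones and both begin with $1,1,1$. All entries of the leading $3\times3$ submatrix are then $0$ or $1$. By Lemma \ref{lema-pattern} we may assume that no column meets exactly two of the first three rows, and no row meets exactly two of the first three columns. Adding a column which distinguishes rows 2 and 3, and a row which distinguishes columns 2 and 3, we get up to signs and order
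\[
\begin{pmatrix}1&1&1&0\\1&\sigma&\sigma&1\\1&\sigma&\sigma&0\\0&1&0&*\end{pmatrix},
\qquad\sigma\in\{0,1\}.
\]
If $\sigma=1$, delete the first row and column. If $\sigma=0$, take the Schur complement of the first entry. In both cases Lemma \ref{lema-pattern} applies to the result. \fin

\begin{lema}\label{lema-minor}
$M$ contains {\rm RC$_\nu$} if and only if $F_{cg}$ reduces to $N_\nu$ for some normal tree.
\end{lema}

\head{Proof} Contracting the tree resistors and deleting the link capacitors leaves a matroid with fundamental matrix $F_{cg}$. There, deleting a row contracts a capacitor, deleting a column deletes a resistor, and a Schur complement contracts a resistor and deletes a capacitor. This proves sufficiency.

Conversely, write RC$_\nu=M/S\setminus D$, where $S$ includes no loop and $D$ no cutset. If $C'$ is the set of capacitors of RC$_\nu$, then $C'\cup S$ is a tree of $M$. Hence $S\cap R=S_0\cup S_1$, a disjoint union with $S_0$ a tree of $M/C$. Moreover, $C'\cup(S\cap C)$ becomes a tree of $M|C$ after adding a set $D_1\subseteq D$. For the resulting normal tree, delete from $F_{cg}$ the rows $S\cap C$ and the columns $D\cap R$. Both $C'\cup D_1$ and $C'\cup S_1$ are trees of the remaining matroid, so the submatrix indexed by $D_1\times S_1$ is non-singular. Its Schur complement, which can be computed one entry at a time, is a fundamental matrix of RC$_\nu$ for the tree $C'$. Being totally unimodular, it equals $N_\nu$ up to signs and permutations. \fin

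Not all vertices of $\Gamma$ are visible in a single normal tree, and the main difficulty is to find a tree which displays the relevant ones. Let $D$ be a cutset of $M|C$ with image $w$. Fix $p\in D$ and put
\[
M_w=M/(C-D)\setminus(D-p).
\]
The elements of $D$ are parallel in $M/(C-D)$, so that $M_w/p=M/C$. Dropping the coordinate $p$ identifies the cycle spaces of $M_w$ and $M/C$, and the dropped coordinate of a cycle $z$ is $\pm\pr{w}{\pi z}$. Therefore the neighbors of $w$ are the images of the loops of $M_w$ through $p$. Since $M_w$ is regular, we also get
\begin{equation}\label{unit}
\pr{w}{a}\in\{0,1,-1\}
\end{equation}
for all cutset and loop vectors. In particular, distinct vertices of $\Gamma$ are not proportional. We call a vertex {\em wide} if it has three linearly independent neighbors.

\begin{lema}\label{lema-local}
Assume that $M$ contains neither {\rm RC$_0$} nor {\rm RC$_1$}. Let $w$ be a wide cutset vector, and let $Y$ be a loop of $M/C$ whose image is adjacent to $w$. Then some tree of $M/C$ has three fundamental loops, $Y$ among them, whose images are independent neighbors of $w$.
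\end{lema}

\head{Proof} The map $\pi$ has rank at least three on the cycle space of the block of $M_w$ containing $p$. By Lemma \ref{lema-ears}(a) in the Appendix, $Y\cup p$ lies in a nonseparable restriction $M'$ of $M_w$ whose cycle space is three-dimensional and is mapped injectively by $\pi$. Such a matroid is a subdivision of four parallel edges, of a triangle with two doubled sides, or of the complete graph on four nodes (see the Appendix). Contract all elements but one in each series class, retaining $p$.

Suppose that we obtain four parallel edges, or the triangle with $p$ in a doubled side; in the latter case contract also the simple side. In both cases $M'$ has exactly three loops through $p$. They are the fundamental loops of the tree $S\cup p$, where $S$ is the contracted set. Any tree of $M/C$ including $S$ has the required property.

It remains to exclude the other cases. In the complete graph, contract the edge opposite to $p$. We are then left with a triangle with sides $p$, $\{r_1,r_2\}$ and $\{r_3,r_4\}$; let $S$ be again the contracted set. The four resistors are parallel in $M/C/S$. Hence there are affinely independent points $p_1,\ldots,p_4\in X$ such that the loop of $M/C$ included in $S\cup\{r_i,r_j\}$ has image $\pm(p_j-p_i)$. By (\ref{unit}), each cutset vector takes at most two values on these points, and $w$ splits them as $12|34$.

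Choose a tree of $M|C$ for which $D$ is a fundamental cutset. Choose two more of its fundamental cutsets, with images $w'$ and $w''$, so that $w,w',w''$ are independent on the span of the differences $p_j-p_i$. For each $i$, the set $S\cup r_i$ extends to a tree of $M/C$. Thus the pairings of $w,w',w''$ with the three vectors $p_j-p_i$, $j\neq i$, form up to signs a non-singular submatrix of some $F_{cg}$.

If $w,w',w''$ all split the points into two pairs, they define the three different splittings and the determinant is $\pm2$, which is impossible. So one of them separates a point $p_i$ from the other three. For this $i$, the submatrix has a row without zeros, and the row of $w$ has exactly two nonzero entries. Lemmas \ref{lema-pattern} and \ref{lema-minor} now contradict the hypothesis. \fin

\head{Proof of Theorem \ref{th-graph}}

\step{1} Let $X_j$ and $X_j^*$ be the spans of the loop and cutset vectors in the $j$-th component of $\Gamma$. These subspaces generate $X$ and $X^*$, and different components are orthogonal. Hence $X=\bigoplus_jX_j$, and $X_j^*$ is dual to $X_j$. From now on we work in one component.

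\step{2} Assume that $\dim X_j\leq2$ and that a cutset vector $w$ has three neighbors. With suitable signs they are distinct points of the line $\pr{w}{\cdot}=1$. Any other cutset vector in the component is injective on this line, so it takes the values $-1,0,1$ on them, with $0$ at the middle point. This determines it up to sign. Thus there are only two cutset vectors, and the conclusion holds.

\step{3} Assume that $\dim X_j\geq3$ and that no loop vector is wide. If some loop vector had three neighbors, any two of them would span the same plane $U$. A loop vector not orthogonal to $U$ would be adjacent to at least two of the three, so all its neighbors would lie in $U$. By connectedness $X_j^*=U$, a contradiction. Hence all loop vectors have degree at most two.

By duality, it only remains to show that no path joins a wide loop vector to a wide cutset vector. Suppose that
\[
a_0,\ w_1,\ a_1,\ \ldots,\ a_{m-1},\ w_m
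\]
is a shortest such path. It has no chords and no wide inner vertices. Let $Y_i$ be a loop of $M/C$ with image $a_i$, and let $V_i$ be the image under $\pi$ of the cycle space of the block of $M/C$ containing $Y_i$.

\step{4} We claim that if $m\geq2$ then every $V_i$ is a line. Suppose that $V=V_i$ has dimension at least two. By Lemma \ref{lema-ears}(b), a cutset vector not orthogonal to $V$ has neighbors which span $V$. If it is an inner vertex of the path, it follows that $V$ is a plane containing all its neighbors. Proceeding along the path we get $a_0,\ldots,a_{m-1}\in V$. Hence $w_m$ has two neighbors $a'$, $a''$ which span $V$. Neither is wide, because $m\geq2$.

Take three independent neighbors $\omega_1,\omega_2,\omega_3$ of $a_0$, with $\pr{\omega_i}{a_0}=1$. Each is adjacent to $a'$ or to $a''$, and we may assume that $\omega_1$ and $\omega_2$ are adjacent to $a'$. As $a'$ is not wide, $\omega_3$ is adjacent to $a''$ and $w_m$ is a combination of $\omega_1$ and $\omega_2$. Since $\pr{w_m}{a_0}=0$, we have $w_m=t(\omega_1-\omega_2)$. Evaluating at $a'$ and using (\ref{unit}) gives $|t|=1/2$. Evaluating at $a''$ then shows that both $\omega_1$ and $\omega_2$ are adjacent to $a''$. So $a''$ is wide, and this contradiction proves the claim.

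\step{5} Apply Lemma \ref{lema-local} to $w_m$ and $Y_{m-1}$. By step 4, the loops $Y_0,\ldots,Y_{m-2}$ lie in different blocks of $M/C$. Since $w_m$ is orthogonal to $V_0,\ldots,V_{m-2}$, none of these blocks contains any of the three loops given by the lemma. We can therefore modify the tree within these blocks so that $Y_0,\ldots,Y_{m-2}$ become fundamental as well.

By duality, there is a tree of $M|C$ whose fundamental cutsets yield $w_1,\ldots,w_m$ and three independent neighbors of $a_0$. For the union of both trees, $F_{cg}$ has a branching column and a branching row joined by a path. By Lemmas \ref{lema-tu} and \ref{lema-minor}, $M$ contains RC$_0$ or RC$_1$, against the hypothesis. \fin

\section{Exponential convergence}
\label{sec-conv}

\begin{theor}[Convergence]\label{th-conv}
Assume condition 3 of Theorem \ref{th-main}. For any admissible devices there exist $\kappa,\sigma>0$, depending only on the graph and on the bounds for the slopes, such that any two solutions with sources $u$ and $\tilde u$ satisfy
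\begin{equation}\label{iss}
|x(t)-\tilde x(t)|\leq\kappa e^{-\sigma t}|x(0)-\tilde x(0)|
+\kappa\int_0^te^{-\sigma(t-\tau)}|u(\tau)-\tilde u(\tau)|\,d\tau .
\end{equation}
\end{theor}

\head{Proof} By (\ref{secant}) and variation of constants, it suffices to prove that $x'=A(k(t))x$ is exponentially stable, uniformly over all continuous $k(t)$ with values in a fixed compact set of positive vectors.

\step{1} We treat each block of the reduced graph separately. A block with a capacitor and an inductor has a loop through both, so it contains LC. Hence $A(k)$ is given by (\ref{ARC}) or (\ref{ARL}). In the first case let $M$ be the matroid of the block. In the second case let $M$ be its dual, with the inductors renamed as capacitors; this turns RL$_\nu$ into RC$_\nu$. In both cases $M$ has no C-cutsets, Theorem \ref{th-graph} applies, and $A(k)$ has the form (\ref{ARC}).

\step{2} Since $\cD_C=0$, the coordinates $d_c$ identify $X^*$, and hence $X$, with the state space. The cycle space of $M/C$ is parameterized by $z_g$, and $\pi z=-F_{cg}z_g$. Apply Lemma \ref{lema-adj} in the Appendix to the two inverses in (\ref{ARC}), using the cycle space of $M/C$ and the cut space of $M|C$. We get
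\[
A(k)=-\Big(\sum_a\theta_a(k)\,aa^\tr\Big)\Big(\sum_w\theta_w(k)\,ww^\tr\Big),
\]
where the sums run over all loop and cutset vectors and all coefficients are positive and continuous. Equivalently, summing over the edges of $\Gamma$,
\begin{equation}\label{proj}
A(k)=\sum_{a,w}\theta_a(k)\theta_w(k)\,(P_{aw}-I),\qquad
P_{aw}x=x-\pr{w}{a}\pr{w}{x}\,a .
\end{equation}

\step{3} There is a norm in which $\|P_{aw}\|\leq1$ for every edge. Indeed, $P_{aw}$ acts on one summand $X_j$ and is the identity on the others, so it suffices to define the norm on each summand and add. If the loop vectors of the component have degree at most two, take
\[
\|x\|=\sum_w|\pr{w}{x}| .
\]
By (\ref{unit}), $P_{aw}$ annihilates the term indexed by $w$ and changes at most one other term, by no more than $|\pr{w}{x}|$. Otherwise the cutset vectors have degree at most two. The same argument then applies to the transposes $P_{aw}^\tr$ and the norm $\sum_a|\pr{\cdot}{a}|$ on $X_j^*$, and we take the dual norm.

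\step{4} Let the $m$ coefficients in (\ref{proj}) range in $[\theta_0,\theta_1]$, with $\theta_0>0$. The matrix
\[
A_0=\theta_0\sum_{a,w}(P_{aw}-I)=-\theta_0\Big(\sum_aaa^\tr\Big)\Big(\sum_www^\tr\Big)
\]
has negative eigenvalues, because the last two factors are symmetric and positive definite. Fix $\tau>0$ with $\|e^{\tau A_0}\|\leq1/2$. By (\ref{proj}) and step 3,
\[
A(k(t))+m\theta_1I=Q+H(t),\qquad Q=A_0+m\theta_0I,
\]
with $\|Q\|\leq m\theta_0$ and $\|H(t)\|\leq m(\theta_1-\theta_0)$. Consider the Peano--Baker series of $Q+H(t)$ over an interval of length $\tau$. The terms free of $H$ add up to $e^{\tau Q}$, and the norms of the other terms add up to at most $e^{m\theta_1\tau}-e^{m\theta_0\tau}$. Hence the transition matrix of $A(k(t))$ over any such interval has norm at most
\[
e^{-m\theta_1\tau}\Big(\tfrac12e^{m\theta_0\tau}+e^{m\theta_1\tau}-e^{m\theta_0\tau}\Big)
=1-\tfrac12e^{-m(\theta_1-\theta_0)\tau}<1,
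\]
which gives the required uniform decay. \fin

\head{Remark} Inequality (\ref{iss}) says that the state has an exponentially fading memory of the input; cf.\ \cite{bainier,boyd}. For periodic sources it makes a power of the Poincar\'e map a contraction. There is then a unique periodic solution, which has the period of the sources and attracts all solutions.

\section{Subharmonics and chaos with a single source}
\label{sec-chaos}

\begin{theor}[Universal responses]\label{th-chaos}
Assume that there are neither VL-loops nor IC-cutsets. Consider a block of the reduced graph which contains one of the five configurations and has at least one resistor. Select any source driving this block and set the others to zero. Let $h\in C^1([-1,1],\R)$ satisfy $h(0)=0$, and let $\varepsilon>0$.

Then there exist admissible devices, a smooth periodic waveform for the selected source, and linear coordinates $(\xi,\eta)\in\R\times\R^{n-1}$ in the state space of the block, such that the Poincar\'e map is $\varepsilon$-close to
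\[
(\xi,\eta)\mapsto(h(\xi),0)
\]
in the $C^1$ norm on the set $|\xi|\leq1$, $|\eta|\leq1$.
\end{theor}

One may choose for $h$ a map into $(-1,1)$ with any finite collection of hyperbolic attracting cycles, of prescribed periods, and with two disjoint intervals which are strongly expanded over a neighborhood of both. For small $\varepsilon$ the cycles persist as asymptotically stable subharmonic solutions, and the two intervals produce a Smale horseshoe by the Conley--Moser conditions \cite{wiggins}.

Three lemmas precede the proof. They are stated under the hypotheses of the theorem, and (\ref{lin}) now refers to the given block and to the scalar input $u$. If a constant $\sigma$ is added to the characteristic of the branch $e$ in the linear circuit, then $x'$ changes by $\alpha_e(k)\sigma$ for some vector $\alpha_e(k)$ rational in $k$. A variation of $k_e$ amounts to such a perturbation, proportional to $y_e$, so
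\begin{equation}\label{sens}
\frac{\partial A}{\partial k_e}=\alpha_e\gamma_e,\qquad
\frac{\partial\beta}{\partial k_e}=\alpha_ed_e .
\end{equation}

\begin{lema}\label{lema-generic}
For all positive $k$ outside a proper algebraic set, the pairs $(A,\beta)$ and $(A,\alpha_e)$ are controllable and $(\gamma_e,A)$ is observable for every $e$, and all eigenvalues of $A$ have negative real part.
\end{lema}

\head{Proof} Let $\Delta(\lambda,k)$ be the determinant of the homogeneous equations (\ref{kirch}) for solutions proportional to $e^{\lambda t}$, in the unknowns $y$. A Schur reduction of the algebraic equations in (\ref{dae}) shows that $\Delta$ is the product of $\chi=\det(\lambda I-A(k))$ and a nonzero polynomial in $k$. By Kirchhoff's determinantal formula, $\Delta$ is also a monomial times
\begin{equation}\label{trees}
\sum_{\mathcal T}\prod_{e\notin\mathcal T}\zeta_e ,
\end{equation}
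where the sum runs over the spanning trees and $\zeta_e$ is the impedance $k_e$, $k_e/\lambda$ or $\lambda/k_e$.

The polynomial (\ref{trees}) is irreducible in the variables $\zeta_e$ (cf.\ \cite{cosw}): being multi-affine, it could only factor into polynomials in disjoint sets of variables, and this would separate the block. The substitution of the impedances is an invertible monomial change of variables. Thus $\Delta$ is irreducible as a Laurent polynomial in $\lambda$ and $k$. In the absence of L-loops and C-cutsets some tree includes all inductors and no capacitor, so that $\Delta(0,k)\neq0$. By Gauss's lemma, $\chi$ is irreducible over the field $\R(k)$. Moreover, $\chi$ depends on every $k_e$. Otherwise $\Delta$ would be a monomial times a polynomial free of $k_e$, and $e$ would belong to all trees or to none.

By (\ref{sens}), neither $\alpha_e$ nor $\gamma_e$ vanishes identically. If $\beta$ did, so would every $d_e$. Then $y=0$ would solve the equations with $u=1$, although the source drives the block. Now, a matrix with irreducible characteristic polynomial has no proper nonzero invariant subspace. Hence all the controllability and observability determinants are nonzero elements of $\R(k)$.

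Finally, we apply the usual argument based on Tellegen's theorem (cf.\ the proof of Theorem 4 in \cite{riaza}). An eigenvector of $A$ with eigenvalue $\lambda$ gives
\[
(\mathrm{Re}\,\lambda)\sum_{e\ \rm reactive}k_e|y_e|^2+\sum_{e\ \rm resistive}k_e|y_e|^2=0 .
\]
By observability the second sum is positive, so $\mathrm{Re}\,\lambda<0$. \fin

Such values of $k$ will be called {\em generic}. Let $\cS$ be the semigroup of finite products of matrices $e^{\tau A(k)}$, with $\tau>0$ and $k$ generic. Its closure $\oS$ is a semigroup which contains $e^{\tau B}$ for every limit $B$ of matrices $A(k)$. Since $\chi$ is irreducible, no proper nonzero subspace of $\R^n$ is invariant under $\cS$.

\begin{lema}\label{lema-flip}
Some matrix in $\oS$ has a simple eigenvalue $\mu<-1$, and all its other eigenvalues lie in the closed unit disc.
\end{lema}

\head{Proof} Let us call such a matrix a {\em flip}.

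\step{1} Suppose that the block has both capacitors and inductors. The bipartite graph of $F$ is connected. Choose the normal tree so that a shortest path from a capacitor to an inductor is as short as possible. If it had more than one edge, the shape of $F$ would force it to begin with a tree capacitor, a link resistor and a tree resistor. Exchanging these two resistors would give a normal tree with a shorter path. Hence $F_{cl}$ has a nonzero entry, say in position $(i,j)$.

Let $K_r\to0$ and $K_g,K_\bc,K_\bl\to\infty$. By (\ref{dae}), the limit of $x'=A(k)x$ is
\[
x_c'=-F_{cl}K_lx_l,\qquad x_l'=F_{cl}^\tr K_cx_c ,
\]
and the entries of $K_c$ and $K_l$ may in turn tend to any nonnegative values. Follow this system for one unit of time with $k_i=1$, and then for five units with $k_j=1$, all other entries being zero in each case. The resulting matrix is the identity on $x_i=x_j=0$. On the coordinates $(x_i,x_j)$ it induces a map with trace $-3$ and determinant $1$. It is therefore a flip.

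\step{2} In the remaining cases we may assume, by (\ref{ARL}) and Lemma \ref{lema-minor}, that $A$ has the form (\ref{ARC}) and that $F_{cg}$ reduces to $N_\nu$. For a totally unimodular matrix $G$ with columns $G_j$, and for $G_{ij}\neq0$, define the projection
\[
\Pi_{ij}x=x-G_{ij}x_iG_j .
\]
Take $G=F_{cg}$. Let $K_r\to0$ and $K_\bc\to\infty$, and then let $K_c$ and $K_g^{-1}$ tend to the diagonal matrices with a single unit entry in positions $i$ and $j$, respectively. Then $A(k)\to\Pi_{ij}-I$. Since $e^{t(\Pi_{ij}-I)}\to\Pi_{ij}$ as $t\to\infty$, these projections belong to $\oS$. We show that some product of them is a flip.

\step{3} For $G=N_\nu$, the product $\Pi_{13}\Pi_{31}(\Pi_{11}\Pi_{22})^5$ maps $\R^3$ into the plane $x_1=0$, where it acts as
\[
\begin{pmatrix}1&-1\\0&\nu\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}^5
=\begin{pmatrix}-4&-1\\5\nu&\nu\end{pmatrix}.
\]
The eigenvalues are $-4$ and $0$ if $\nu=0$, and $(-3\pm\sqrt5)/2$ if $\nu=1$.

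\step{4} It remains to lift a flip through one reduction step from $G$ to $\hat G$. Sign changes and permutations conjugate the projections, and deleting a column just omits some of them. If a row is deleted, the same product formed for $G$ has one additional eigenvalue, equal to $1$.

For a Schur complement, label the pivot as $G_{00}=1$, so that $\hat G_{ij}=G_{ij}-G_{i0}G_{0j}$. If $\hat G_{ij}\neq0$, exactly one of the two terms is nonzero. On the hyperplane $x_0=0$, direct substitution gives $\hat\Pi_{ij}=\Pi_{00}\Pi_{ij}$ if $G_{ij}\neq0$, and $\hat\Pi_{ij}=\Pi_{0j}\Pi_{i0}$ otherwise. Make these replacements in the product, and apply first the projection $\Pi_{00}$ onto the hyperplane. The spectrum gains only the eigenvalue $0$. \fin

The next lemma turns the variation of parameters into the action of the source. The characteristics will have prescribed slopes in widely separated ranges of amplitude, and the source will drive all devices through these ranges simultaneously.

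\begin{lema}\label{lema-steer}
Let $\Theta\in\oS$, let $\Omega$ be a closed ball centered at the origin of $\R^n$, and let $\rho,\varepsilon>0$. Given admissible devices, one can modify their characteristics outside $[-\rho,\rho]$, keeping them admissible, and find a smooth input on an interval $[0,T]$, flat at both ends, such that the map $x(0)\mapsto x(T)$ is $\varepsilon$-close to $\Theta$ in $C^1(\Omega)$.
\end{lema}

\head{Proof} We may assume that $\Theta=e^{\tau_NA(k^N)}\cdots e^{\tau_1A(k^1)}\in\cS$. Split $[0,T]$ into consecutive stages of lengths $\tau_1,\ldots,\tau_N$, and measure time from the beginning of each stage.

\step{1} Let $U_j$ be the space of polynomial multiples of $\exp(-1/(t(\tau_j-t)))$ on $[0,\tau_j]$. Drive the linear circuit with slopes $k^j$, from the zero state, with a nonzero input in $U_j$. Every response $y_e$ is analytic on $(0,\tau_j)$. It is not identically zero. Indeed, the transfer function from $u$ to $y_e$ is nonzero by Lemma \ref{lema-generic}. Differentiating the identity $y_e=0$ as many times as the relative degree would then give a homogeneous Volterra equation of the second kind for the input, forcing it to vanish. Hence $y_e\neq0$ almost everywhere.

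By controllability and the density of polynomials, the linear map which sends an input in $U_N$ to the final state is onto. Choose $u_N\neq0$ in its kernel, and a linear right inverse $\theta\mapsto u^\theta$. For $j<N$ choose any nonzero $u_j\in U_j$.

\step{2} For large $\Lambda$, retain the given characteristics on $|y|\leq\Lambda^{1/2}$ and set
\[
f_e'(y)=k_e^j\quad\text{for}\quad 2\Lambda^{j-1/2}\leq|y|\leq\Lambda^{j+1/2},\qquad j=1,\ldots,N.
\]
Extend $f_e'$ smoothly, with values in a compact subinterval of $(0,\infty)$ independent of $\Lambda$. Then
\begin{equation}\label{close}
f_e(y)-k_e^jy=O(\Lambda^{j-1/2})\quad\text{uniformly for }|y|\leq\Lambda^{j+1/2}.
\end{equation}
Apply the input $\Lambda^ju_j$ in stage $j<N$, and $\Lambda^N(u_N+u^\theta)$, with $|\theta|\leq1$, in the last stage.

\step{3} All the following estimates are uniform in $x(0)\in\Omega$ and $\theta$. By the uniform Lipschitz bounds, the state is $O(\Lambda^{j-1})$ at the beginning of stage $j$, and $x$ and $y$ are $O(\Lambda^j)$ during that stage. By (\ref{close}), $\Lambda^{-j}x$ and $\Lambda^{-j}y$ differ by $O(\Lambda^{-1/2})$ from the zero-state responses of the linear circuit with slopes $k^j$ to the rescaled input.

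In particular, for $x(0)=0$ we have $\Lambda^{-N}x(T)=\theta+O(\Lambda^{-1/2})$. Brouwer's theorem, applied to $\theta\mapsto\theta-\Lambda^{-N}x(T)$, provides a value $\theta=O(\Lambda^{-1/2})$ for which $x(T)=0$. We fix this value.

\step{4} By steps 1 and 3, in stage $j$ we have $f_e'(y_e(t))=k_e^j$ for all $e$, except on a set of times whose measure tends to zero as $\Lambda\to\infty$. The variational equation has the bounded coefficient matrix $A(f'(y(t)))$. Therefore the derivative of $x(0)\mapsto x(T)$ tends to $\Theta$ uniformly on $\Omega$. Since this map fixes the origin, it tends to $\Theta$ in $C^1(\Omega)$. \fin

\head{Proof of Theorem \ref{th-chaos}}

\step{1} We first find large rank-one matrices in $\oS$. Let $\Phi$ be given by Lemma \ref{lema-flip}, with right and left eigenvectors $a$ and $b$ for $\mu$, where $|a|=1$ and $b^\tr a=1$. Then $\Phi^N=\mu^Nab^\tr+E_N$, with $E_N=O(N^n)$. Fix a generic $k$ and, for even $N$, choose $t_N>0$ such that $\mu^N|e^{t_NA(k)}a|=1$. Since $|e^{tA}a|\geq e^{-t\|A\|}$, the times $t_N$ grow at least linearly with $N$, and so $e^{t_NA(k)}E_N\to0$. A subsequence of $e^{t_NA(k)}\Phi^N$ thus converges to a matrix $a_0b^\tr$ with $a_0\neq0$.

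As $\cS$ has no proper nonzero invariant subspace, some $a_1\in\cS a_0$ satisfies $b^\tr a_1\neq0$. Moreover,
\begin{equation}\label{rankone}
\mu^Na_1b^\tr=a_1b^\tr\Phi^N\in\oS\qquad\text{for all }N .
\end{equation}

\step{2} The numbers $b^\tr a_1$ and $b^\tr\Phi a_1=\mu\,b^\tr a_1$ have opposite signs. Approximate $\Phi$ by a product in $\cS$ and follow this product in time, starting from the identity. By continuity we reach a matrix $\Theta\in\cS$ with $b^\tr\Theta a_1=0$. Write $\Theta=\Theta_2e^{\tau A}\Theta_1$, where $\tau>0$, $A=A(k)$ for some generic $k$, and $\Theta_1,\Theta_2\in\cS\cup\{I\}$. The nonzero vectors $\tilde a=\Theta_1a_1$ and $\tilde b=\Theta_2^\tr b$ satisfy, by (\ref{rankone}),
\begin{equation}\label{orth}
\tilde b^\tr e^{\tau A}\tilde a=0,\qquad \mu^N\tilde a\tilde b^\tr\in\oS\quad\text{for all }N.
\end{equation}
Fix a branch $e$. By Lemma \ref{lema-generic}, the analytic functions
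\[
g_1(t)=\tilde b^\tr e^{(\tau-t)A}\alpha_e,\qquad g_2(t)=\gamma_ee^{tA}\tilde a
\]
are not identically zero. Passing to a subinterval of $[0,\tau]$, and absorbing the rest of $e^{\tau A}$ in $\Theta_1$ and $\Theta_2$, we may assume that they have no zeros.

\step{3} We may also assume that $h(\xi)=\sum_{m\geq1}h_m\xi^m$ is a polynomial. The integrals $J_m=\int_0^\tau g_1g_2^m\,dt$ do not vanish. Let $\psi$ be a smooth function with compact support which equals $\sum_mh_my^m/J_m$ for $|y|\leq\max|g_2|$. Take linear devices with slopes $k$, except that
\[
f_e(y)=k_ey+\delta\psi(y).
\]
They are admissible for small $\delta$. Let $\Xi_\delta$ be their time-$\tau$ flow with $u=0$. It is smooth in $(\delta,x)$, and variation of constants gives
\[
\Xi_\delta(x)=e^{\tau A}x+\delta\int_0^\tau e^{(\tau-t)A}\alpha_e\,\psi(\gamma_ee^{tA}x)\,dt+O(\delta^2)
\]
in the $C^1$ norm on bounded sets. By (\ref{orth}), as $\delta\to0$,
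\[
\delta^{-1}\,\tilde b^\tr\Xi_\delta(\xi\tilde a)\ \longrightarrow\
\int_0^\tau g_1(t)\,\psi(\xi g_2(t))\,dt=h(\xi)
\]
in $C^1([-1,1])$. Fix $\delta=\mu^{-N}$, with $N$ so large that the error is less than $\varepsilon/3$.

\step{4} The map $P_0(x)=\mu^N\tilde a\tilde b^\tr\Xi_\delta(x)$ takes values in the line $\R\tilde a$. Complete $\tilde a$ to a basis by adding sufficiently short vectors. In the associated coordinates $(\xi,\eta)$, the map $P_0$ is $2\varepsilon/3$-close to $(h(\xi),0)$ in the $C^1$ norm on $|\xi|,|\eta|\leq1$.

Choose $\rho$ bounding all $|y_e|$, for all branches, along the solutions which start in this set and run for time $\tau$. Choose a ball $\Omega$ containing their endpoints. Apply Lemma \ref{lema-steer} to the matrix $\mu^N\tilde a\tilde b^\tr$. Let the source vanish during $\tau$ units of time, then follow the input given by the lemma, and repeat periodically. On the set under consideration, the Poincar\'e map is the composition of $\Xi_\delta$ with an arbitrarily good $C^1$ approximation of $\mu^N\tilde a\tilde b^\tr$. It can therefore be made $\varepsilon/3$-close to $P_0$. \fin

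\head{Proof of Theorem \ref{th-main}} Condition 3 implies condition 1 by Theorem \ref{th-conv}, and condition 1 obviously implies condition 2. Assume that condition 3 fails.

If there is a VL-loop or an IC-cutset, take linear devices and null sources. A constant current around the loop, or a constant voltage across the cutset, yields a line of equilibria with different values of $y$. Otherwise, some block contains one of the five configurations, since these are nonseparable. If that block has no resistors, linear devices and null sources conserve its energy, so its nonzero solutions do not approach the null one. If it has a resistor, apply Theorem \ref{th-chaos} to a map $h$ with two hyperbolic fixed points in $(-1,1)$. This gives two distinct periodic solutions of the block. In every case condition 2 fails. \fin

\head{Remark} Condition 3 also characterizes the linear time-varying RLC circuits which are exponentially stable for all variations of their parameters within compact positive ranges. Sufficiency is what the proof of Theorem \ref{th-conv} establishes. For necessity, the only case not settled by the constant parameters used above is that of Lemma \ref{lema-flip}, and there an element of $\cS$ close to a flip has spectral radius greater than one.

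\section{Some classes of circuits}
\label{sec-ex}

Condition 3 can be checked in polynomial time. There are polynomially many ways of selecting the at most six branches of a configuration and assigning their ends to its nodes. For each selection one has to connect the ends assigned to each node by means of disjoint connected subgraphs, a problem solved in polynomial time in \cite{rs}. Often the condition can be verified by inspection.

\begin{propo}\label{propo-ex}
An RC circuit without IC-cutsets satisfies the conditions of Theorem \ref{th-main} if each block of its reduced graph has one of the following properties.
\begin{enumerate}
\item All capacitors are incident with one node.
\item The block can be drawn in the plane with all resistors on the boundary of one face.
\item The state dimension is at most two.
\end{enumerate}
\end{propo}

\head{Proof} The first two properties survive short-circuiting and open-circuiting. The first fails for RC$_0$ and RC$_1$, whose three capacitors lie on a common loop. The second fails as well: no loop of RC$_0$ includes its three resistors, whereas the faces of RC$_1$ are triangles and its resistors do not form one. In the third case $F_{cg}$ has at most two rows, and Lemma \ref{lema-minor} applies. \fin

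\subsection*{Ladder and twin-T filters}

Consider a ladder fed by a voltage source. With series resistors and shunt capacitors, item 1 recovers the classical fact that the steady state is unique for any number of sections. With series capacitors and shunt resistors, uniqueness is guaranteed for one or two sections by item 3. From three sections on the reduced graph contains RC$_0$, and suitable monotone devices give chaotic responses.

The twin-T filter shows how sensitive the answer is to the topology. Short-circuiting its input source leaves the ground node $0$, the inner nodes $1$, $2$ and the output node $3$. The resistors are $01$, $13$, $02$ and the capacitors are $01$, $02$, $23$. The state dimension is three and the capacitors share no node. Nevertheless, all resistors can be drawn on the outer face, so the steady state is always unique by item 2.

Now connect a load resistor $03$. Open-circuiting the resistor $01$ leaves three one-ports in parallel between the nodes $0$ and $3$: a resistor, a series RC pair, and a capacitor in series with a parallel RC pair. This is RC$_0$, and Theorem \ref{th-chaos} applies to the loaded filter.

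\section{Concluding remarks}
\label{sec-con}

Together with VL-loops and IC-cutsets, five small configurations account for every failure of the unique steady state property in driven circuits with uncoupled, strongly monotone devices. Without VL-loops and IC-cutsets, a block with at least one resistor is either exponentially convergent for all such devices or capable of chaotic behavior under a single periodic source.

Two refinements are not covered by our results. The waveform in Theorem \ref{th-chaos} is constructed along with the devices, and we do not know whether a sinusoid always suffices. Also, if some devices are required to be linear, condition 3 remains sufficient but is no longer necessary, as Duffin's theorem shows. A characterization for an arbitrary prescribed set of linear devices is left open.

\section*{Appendix: regular matroids}

We refer to \cite{oxley} for the standard facts recalled here. A regular matroid is defined by a totally unimodular matrix $(I\ \ F)$. Its cycle space is the kernel of this matrix and its cut space is the row space; the dual matroid exchanges them. We say loop, cutset, tree, nonseparable and block for what matroid theory calls circuit, cocircuit, basis, connected and component. Loops and cutsets are the minimal supports of nonzero vectors in the cycle and cut spaces. Each one supports such a vector with entries $0,\pm1$, unique up to sign, which we call a signed loop or cutset. Every loop or cutset is fundamental for some tree. Contraction and deletion correspond to short-circuiting and open-circuiting.

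The {\em nullity} is the dimension of the cycle space. A nonseparable regular matroid of nullity two has exactly three loops, any two of which span the cycle space. If the nullity is three, the simplification of the dual is a nonseparable proper restriction of the Fano plane, with four, five or six points. Accordingly, the matroid is a subdivision of four parallel edges, of a triangle with two doubled sides, or of the complete graph on four nodes.

The following lemma is a variant of Tutte's results on connected flats \cite{tutte}.

\begin{lema}\label{lema-ears}
Let $\cZ$ be the cycle space of a nonseparable regular matroid.

\noindent (a) Let $\pi$ be a linear map on $\cZ$, let $1\leq m\leq\mathrm{rk}\,\pi$, and let $z$ be a signed loop with $\pi z\neq0$. Then this loop lies in a nonseparable restriction of nullity $m$ on whose cycle space $\pi$ is injective.

\noindent (b) If $\ell$ is a nonzero linear form on $\cZ$, the signed loops with $\ell(z)\neq0$ span $\cZ$.
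\end{lema}

\head{Proof} Let $S\subsetneq U$ be nonseparable restrictions of positive nullity. Call a loop $Y$ of $U/S$ an {\em ear} if it is not a loop of $U$. In that case $Y$ is completed to a loop of $U$ by elements of $S$. Thus $S\cup Y$ is nonseparable, and its nullity exceeds that of $S$ by one. Every block of $U/S$ has an ear, since otherwise the restriction of any cycle of $U$ to this block would be a cycle of $U$, and $U$ would be separable. If $U/S$ has nullity two, it has at least two ears: either it has two blocks, or it has three loops, of which at most one can be a loop of $U$.

Hence there are chains $S_1\subset S_2\subset\cdots$ of nonseparable restrictions, from the given loop to the whole matroid, with $S_i$ of nullity $i$. Let $\rho_i$ be the rank of $\pi$ on the cycle space of $S_i$, and choose a chain with $(\rho_1,\rho_2,\ldots)$ lexicographically largest. Suppose that $\rho_{i-1}=\rho_i<\rho_{i+1}$. Two ears of $S_{i+1}/S_{i-1}$ give two choices for $S_i$, whose cycle spaces add up to that of $S_{i+1}$. One of them increases $\rho_i$, a contradiction. So $\rho_i=i$ for $i\leq\mathrm{rk}\,\pi$, which proves (a).

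If (b) failed, some nonzero form $\ell'$ would vanish on all loops where $\ell$ does not. It would be independent of $\ell$. By (a), applied to $\pi=(\ell,\ell')$ and $m=2$, three loops would have pairwise independent images in $\R^2$. But all of these images lie on the two coordinate axes. \fin

\begin{lema}\label{lema-adj}
Let the columns of $Z$ be a basis of the cycle space of a regular matroid, and let $K$ be a positive diagonal matrix. Then
\[
Z(Z^\tr KZ)^{-1}Z^\tr=\sum_z\theta_z(K)\,zz^\tr ,
\]
where the sum runs over all signed loops, up to sign, and every $\theta_z$ is positive and continuous. The same holds for the cut space and the signed cutsets.
\end{lema}

\head{Proof} Let $Z$ have $m$ columns. By the Cauchy--Binet formula,
\[
\mathrm{adj}\,(Z^\tr KZ)=\sum_{|J|=m-1}\Big(\prod_{e\in J}K_{ee}\Big)\,\zeta_J\zeta_J^\tr ,
\]
where $\zeta_J$ is the vector of signed maximal minors of the rows of $Z$ indexed by $J$. If these rows are dependent, then $\zeta_J=0$. Otherwise $Z\zeta_J$ spans the line of cycles vanishing on $J$, so it is a nonzero multiple of a signed loop. Every loop arises in this way. It only remains to divide by $\det(Z^\tr KZ)>0$. The last assertion follows by passing to the dual matroid. \fin

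\end{document}
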